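\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\title{Azumaya algebras and differences of meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}

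\begin{document}

\begin{abstract}
Let $K$ be a hyperbolic knot in $S^3$. Chinburg, Reid, and Stover proved that, under a condition on the Alexander polynomial of $K$, the quaternion algebra attached to the canonical component of the character variety extends to an Azumaya algebra over the smooth projective model. We give a short proof. It rests on an identity showing that differences of meridians in a quaternion algebra satisfy a noncommutative form of Alexander's crossing equations. One computation then covers irreducible, reducible, and ideal points, in every residue characteristic. It also gives the integral form of the theorem and the bound on ramification for Dehn surgeries.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
%%%%%%%%%%%%%%%%%%%%

Let $K\subset S^3$ be a knot with group $\Gamma=\pi_1(S^3\ssm K)$. The traces of an irreducible representation $\rho:\Gamma\to\SL_2(\C)$ generate a field $k_\rho$, and the $k_\rho$-span of $\rho(\Gamma)$ is a quaternion algebra $A_\rho$. Chinburg, Reid, and Stover \cite{CRS} found that for some knots these algebras ramify at very few primes. For example, those coming from hyperbolic Dehn surgeries on the figure-eight knot never ramify above an odd prime.

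Their explanation puts the algebras into a family. When $K$ is hyperbolic, a \emph{canonical component} of the character variety $X(\Gamma)$ is one containing the character of a lift of the holonomy representation. It is a geometrically integral curve $C$ over a number field $k$, and we write $\wt C$ for its smooth projective model. The generic point of $C$ is the character of a representation $P_C$, whose image spans a quaternion algebra $A_{k(C)}$ over the function field $k(C)$ (see \S\ref{ssec:Taut}). We say that $A_{k(C)}$ \emph{extends} over a scheme with function field $k(C)$ if it is the generic fiber of an Azumaya algebra on that scheme.

Normalize the Alexander polynomial so that $\Delta_K(t)\in\Z[t]$ and $\Delta_K(0)\neq0$, and put $\F_0=\Q$. For $\ell$ equal to $0$ or a prime, consider the condition:

\medskip

\noindent $(\star_\ell)$ every non-zero $w\in\overline{\F}_\ell$ with $\Delta_K(w^2)=0$ lies in $\F_\ell(w+w^{-1})$.

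\medskip

\noindent Thus $(\star_0)$ is the condition called $(\star)$ in \cite{CRS}. Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Thm.\ 1.2]{CRS}}]\label{thm:Main}
If $K$ is a hyperbolic knot satisfying $(\star_0)$ and $C$ is a canonical component, then $A_{k(C)}$ extends over $\wt C$.
\end{thm}

We deduce this in \S\ref{sec:Proof} from a statement about a single valuation. For a quaternion algebra $A$, let $A^1$ be the group of elements of reduced norm one.

\begin{thm}\label{thm:Local}
Let $R$ be a discrete valuation ring with fraction field $F$ of characteristic $0$ and residue field of characteristic $\ell\geq0$. Let $A$ be a quaternion algebra over $F$, and let $K$ be any knot satisfying $(\star_\ell)$. If there is a homomorphism $\pi_1(S^3\ssm K)\to A^1$ with non-abelian image, then $A$ contains an Azumaya $R$-order.
\end{thm}

The proof turns on the fact that two elements $g,h\in A^1$ with the same trace satisfy
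\begin{equation}\label{eq:Identity}
g(g-h)h=g-h.
\end{equation}
This converts each Wirtinger relation into a linear relation between differences of meridians. Suppose that $A$ has no Azumaya order. Then its completion is a division algebra with commutative residue ring, so all meridians have the same residue $w$. Let $d$ be a largest difference of Wirtinger generators. Dividing the linear relations by $d$ shows that $\Delta_K(w^2)=0$, while conjugation by $d$ exchanges $w$ and $w^{-1}$. Together these contradict $(\star_\ell)$.

There are two proofs of Theorem \ref{thm:Main} in \cite{CRS}. The first \cite[\S4]{CRS} treats irreducible, ideal, and reducible points separately, using tame symbols. It also needs results on the reducible characters of a canonical component, notably from \cite{CCGLS}. The second \cite[Thm.\ 5.9, Rems.\ 5.11]{CRS} is the closest earlier work, and we borrow its idea of completing and mapping $\Gamma$ into the valuation ring of a division algebra. That proof has a separate step for ideal points, determines the structure of a ramified maximal order, and studies the first non-abelian quotient of $\Gamma$ in the congruence filtration in order to construct a quotient of the Alexander module. Here \eqref{eq:Identity} makes these steps unnecessary. Their argument could be adapted to the generality of Theorem \ref{thm:Local}, so our contribution lies in the proof. The methods of \cite{CRS} have since been applied to once-punctured torus bundles by Miller \cite{Miller} and to links by Wan \cite{Wan}. See also Rouse \cite{Rouse} for a knot failing $(\star_0)$, and Wang \cite{Wang} for explicit extensions over ideal points.

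The ingredients of our argument are classical. Identity \eqref{eq:Identity} is a case of Wedderburn's device of conjugating one root of a polynomial by its difference with another \cite{Wedderburn}. The link between roots of $\Delta_K$ and solutions of the crossing equations underlies the work of Burde \cite{Burde} and de Rham \cite{deRham}, as well as Klassen's study of $\SU(2)$ representations near abelian ones \cite{Klassen}. Rescaling so that something survives reduction is familiar from Ribet's lemma \cite{Ribet}.

Since $\ell$ is arbitrary, two further results of \cite{CRS} follow quickly. We prove them in \S\ref{sec:Integral}.

\begin{thm}[{\cite[Thm.\ 1.5]{CRS}}]\label{thm:Integral}
Let $C$ be a canonical component of a hyperbolic knot, and suppose that $A_{k(C)}$ extends over $\wt C$. Let $S$ be a finite set of primes such that $(\star_\ell)$ holds for every prime $\ell\notin S$. Then $A_{k(C)}$ extends over every regular projective model $\mathcal C_S$ of $\wt C$ over the $S$-integers of $k$, and it determines the class of the extension in $\Br(\mathcal C_S)$.
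\end{thm}

\begin{thm}\label{thm:Dehn}
Let $K$ be any knot, and let $\rho:\Gamma\to\SL_2(\C)$ be irreducible with $k_\rho$ a number field. If $\ell$ is a prime for which $(\star_\ell)$ holds, then $A_\rho$ splits at every place over $\ell$. If $(\star_0)$ holds, then $(\star_\ell)$ holds for all but finitely many primes $\ell$.
\end{thm}

Applied to hyperbolic Dehn surgeries, Theorem \ref{thm:Dehn} gives \cite[Thm.\ 1.4, Cor.\ 1.6]{CRS} without the assumption $k=\Q$ made there.

Finally, \cite[Thm.\ 1.1]{CRS} says that, for any finitely generated group, $A_{k(C)}$ extends over $\wt C$ exactly when its specializations ramify over only finitely many primes. We reprove this in \S\ref{sec:Special}, without the theorems of Harari and Rumely used in \cite{CRS}. That section is not needed for the results above.

%%%%%%%%%%%%%%%%%%%%
\section{Character varieties and knot groups}\label{sec:CharVars}
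%%%%%%%%%%%%%%%%%%%%

This section and the next contain standard background.

\subsection{}\label{ssec:Taut}

Let $\Gamma$ be a finitely generated group. The character variety $X(\Gamma)$ is defined over $\Q$, its coordinate ring is generated by the trace functions $I_\gamma$ for $\gamma\in\Gamma$, and the representation variety maps onto it \cite[\S1.4]{CullerShalen}. Let $k\subset\C$ be a number field, and let $C\subset X(\Gamma)_k$ be a geometrically integral curve containing an irreducible character. A canonical component is such a curve. A closed point of the fiber over the generic point of $C$ gives a finite extension $F'$ of $k(C)$ and a \emph{tautological representation}
\[
P_C:\Gamma\to\SL_2(F'),\qquad \tr P_C(\gamma)=I_\gamma .
\]
By definition, $A_{k(C)}$ is the $k(C)$-span of $P_C(\Gamma)$.

Let $C^\sharp\subset\wt C$ be the normalization of $C$, and let $z\in C^\sharp$ be a closed point with local ring $\cO_z$. Embed the residue field $k(z)$ in $\C$ over $k$, and choose a representation $\rho_z$ with character $\gamma\mapsto I_\gamma(z)$. If $\rho_z$ is irreducible, we call $z$ \emph{irreducible} and put $A_z=A_{\rho_z}\otimes_{k_{\rho_z}}k(z)$. The following is the usual trace form argument (cf.\ \cite[\S3.2]{MR}, \cite[\S3.3]{CRS}).

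\begin{lem}\label{lem:Taut}
The algebra $A_{k(C)}$ is a quaternion algebra over $k(C)$, and $P_C(\Gamma)$ is a non-abelian subgroup of $A_{k(C)}^1$. All but finitely many $z$ are irreducible. For these, the $\cO_z$-span of $P_C(\Gamma)$ is free of rank four, with fiber $A_z$ at $z$.
\end{lem}

\begin{proof}
Given an irreducible $\rho$ with character on $C$, Burnside's theorem provides $\gamma_1,\dots,\gamma_4\in\Gamma$ whose images form a basis of $\M_2(\C)$. The trace form is non-degenerate, so $\det(I_{\gamma_i\gamma_j})$ is non-zero at this character. It therefore has finitely many zeros on $C^\sharp$, and all other closed points are irreducible. Moreover, the $P_C(\gamma_j)$ form a basis of $\M_2(F')$. The coordinates $c_j$ of any $P_C(\gamma)$ in this basis are determined by
\[
I_{\gamma_i\gamma}=\sum_j c_jI_{\gamma_i\gamma_j}\qquad(1\le i\le4),
\]
so they lie in $k(C)$. Hence $A_{k(C)}\otimes_{k(C)}F'=\M_2(F')$, which gives the first assertion. If we start with $\rho=\rho_z$, the same equations show that $c_j\in\cO_z$, and that the $c_j(z)$ lie in $k_{\rho_z}$ and are the coordinates of $\rho_z(\gamma)$. This gives the last assertion.
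\end{proof}

\subsection{Knot diagrams}\label{ssec:Knots}

Fix an oriented diagram of $K$ with $n\geq2$ crossings. The knot group has Wirtinger generators $\mu_1,\dots,\mu_n$, one for each arc, and these are all conjugate. At a crossing with over-arc $m$, the under-arcs $i,j$ can be ordered so that
\begin{equation}\label{eq:Wirtinger}
\mu_j\mu_m=\mu_m\mu_i .
\end{equation}
Attach to this crossing the linear equation
\begin{equation}\label{eq:Alexander}
y_j-y_m=t\,(y_i-y_m).
\end{equation}
The matrix of these $n$ equations is the Alexander matrix of the presentation. Each of its minors of size $n-1$ equals $\Delta_K(t)$ up to sign and a power of $t$, and $\Delta_K(1)=\pm1$ \cite[Chs.\ VI--IX]{CrowellFox}.

In particular, suppose that for a non-zero value of $t$ in some field, the equations \eqref{eq:Alexander} have a non-zero solution with $y_1=0$. Then the last $n-1$ columns are dependent, so that value of $t$ is a root of $\Delta_K$.

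%%%%%%%%%%%%%%%%%%%%
\section{Azumaya algebras and orders}\label{sec:Azumaya}
%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{ssec:Orders}

Let $R$ be a discrete valuation ring with uniformizer $\pi$, residue field $\kappa$, and fraction field $F$ of characteristic $0$. An \emph{order} in a quaternion $F$-algebra $A$ is an $R$-subalgebra $\Lambda$ that is free of rank four. It is \emph{Azumaya} if $\Lambda/\pi\Lambda$ is central simple over $\kappa$. For example, $\M_2(R)$ is an Azumaya order in $\M_2(F)$. If $A=(a,b)$ is given by a Hilbert symbol with $2,a,b\in R^*$, then the standard basis spans an Azumaya order.

To find an Azumaya order in $A$, it is enough to find one, say $\wh\Lambda$, in the completion $\wh A=A\otimes_F\wh F$. Indeed, $A$ is dense in $\wh A$, so $\wh\Lambda$ has a basis consisting of elements of $A$. The ring $\Lambda=A\cap\wh\Lambda$ is the $R$-span of this basis, and $\Lambda/\pi\Lambda=\wh\Lambda/\pi\wh\Lambda$.

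\subsection{}\label{ssec:Gluing}

An \emph{Azumaya algebra} on a scheme $X$ is a sheaf of $\cO_X$-algebras, locally free of finite rank, whose fibers are central simple. If $X$ is regular, integral, and Noetherian with function field $F$, then $\Br(X)\to\Br(F)$ is injective \cite[Cor.\ IV.2.6]{Milne}. Thus the generic fiber of an Azumaya algebra determines its Brauer class.

Like the proofs in \cite{CRS}, ours passes from local to global by the following classical fact, which goes back to Auslander and Goldman \cite{AG}. Theorem \ref{thm:Main} uses only the case of curves.

\begin{lem}\label{lem:Glue}
Let $X$ be a regular integral Noetherian scheme of dimension at most two, with function field $F$ of characteristic $0$. If a quaternion $F$-algebra $A$ contains an Azumaya $\cO_{X,x}$-order $\Lambda_x$ for every codimension one point $x$, then $A$ extends over $X$.
\end{lem}

\begin{proof}
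Write $A=(a,b)$. For all but finitely many $x$, we may take $\Lambda_x$ to be the span of the standard basis. For non-empty open $U\subset X$, put $\cA(U)=\bigcap_{x\in U}\Lambda_x\subset A$. Changing a free lattice at finitely many codimension one points in this way produces a coherent reflexive sheaf with the prescribed stalks \cite[Ch.\ VII, \S4.3]{Bourbaki}. When $X$ is a curve, this completes the proof.

In dimension two, $\cA$ is locally free because it is reflexive and $X$ is regular. It is Azumaya precisely where $\cA\otimes\cA^{\mathrm{op}}\to\End(\cA)$ is an isomorphism \cite[Prop.\ IV.2.1]{Milne}. The determinant of this map has no zeros in codimension one, and hence has none at all.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Differences of meridians and canonical components}\label{sec:Proof}
%%%%%%%%%%%%%%%%%%%%

We first treat division algebras over complete fields, and then deduce Theorems \ref{thm:Local} and \ref{thm:Main}.

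\subsection{}\label{ssec:Division}

\textbf{Assumptions:} In \S\ref{ssec:Division} and \S\ref{ssec:Key}, the ring $R$ of \S\ref{ssec:Orders} is complete, $\kappa$ has characteristic $\ell\geq0$, and $D$ is a quaternion division algebra over $F$.

\medskip

For $x\in D$, put $|x|=|\nrd(x)|^{1/2}$, where $\nrd$ is the reduced norm. This is multiplicative and vanishes only at $0$. On each subfield $F(x)$ it is the unique extension of the absolute value of the complete field $F$ \cite[Thm.\ II.4.8]{Neukirch}, so $|1+x|\le\max(1,|x|)$. Applying this to $x^{-1}y$ gives $|x+y|\le\max(|x|,|y|)$. Hence
\[
\Lambda=\{x\in D:|x|\le1\}
\]
is a ring, and $E=\Lambda/\{x:|x|<1\}$ is a division ring. All norms on a finite-dimensional $F$-vector space are equivalent \cite[Prop.\ II.4.9]{Neukirch}. So $\Lambda$ lies between two free $R$-modules of rank four, and it is an order.

\begin{lem}\label{lem:Count}
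If $E$ is not commutative, then $\Lambda$ is Azumaya.
\end{lem}

\begin{proof}
A noncommutative division ring has dimension at least four over its center. Since $E$ is a quotient of the four-dimensional $\kappa$-algebra $\Lambda/\pi\Lambda$, it equals $\Lambda/\pi\Lambda$ and has center $\kappa$.
\end{proof}

\begin{prop}\label{prop:Key}
Let $K$ be a knot satisfying $(\star_\ell)$, with group $\Gamma$. If some homomorphism $\rho:\Gamma\to D^1$ has non-abelian image, then $E$ is not commutative.
\end{prop}

\subsection{Proof of Proposition \ref{prop:Key}}\label{ssec:Key}

Put $g_i=\rho(\mu_i)$. These elements are conjugate and have norm one, so $g_i+g_i^{-1}$ is their common reduced trace. Thus $g_i-g_j=g_j^{-1}-g_i^{-1}$, and therefore
\begin{equation}\label{eq:Difference}
g_i(g_i-g_j)g_j=g_i-g_j\qquad\text{for all }i,j.
\end{equation}
At a crossing, \eqref{eq:Difference} and \eqref{eq:Wirtinger} give
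\begin{equation}\label{eq:Crossing}
g_j-g_m=g_j(g_j-g_m)g_m=g_jg_m\,(g_i-g_m).
\end{equation}

Suppose that $E$ is commutative. The $g_i$ are conjugate in $D^1\subset\Lambda^*$, so they all have the same image $w\in E^*$. They are not all equal, since $\rho(\Gamma)$ is non-abelian. Choose $r$ so that
\[
d=g_r-g_1\neq0
\]
has the largest possible absolute value. Then $(g_i-g_1)d^{-1}\in\Lambda$ for every $i$. Let $y_i$ be its image in $E$, so that $y_1=0$ and $y_r=1$. Multiplying \eqref{eq:Crossing} on the right by $d^{-1}$ and reducing, we obtain
\[
y_j-y_m=w^2(y_i-y_m)
\]
at every crossing. By \S\ref{ssec:Knots}, $\Delta_K(w^2)=0$. Since $\Delta_K(1)=\pm1$, it follows that $w$ is algebraic over $\F_\ell$ and that $w\neq w^{-1}$.

On the other hand, \eqref{eq:Difference} says that $g_rdg_1=d$, that is,
\[
dg_1d^{-1}=g_r^{-1}.
\]
Conjugation by $d$ preserves absolute values, so it induces an automorphism of $E$ taking $w$ to $w^{-1}$. This automorphism fixes $\F_\ell(w+w^{-1})$ pointwise and moves $w$, contrary to $(\star_\ell)$. \qed

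\subsection{Proofs of Theorems \ref{thm:Local} and \ref{thm:Main}}

For Theorem \ref{thm:Local}, we may assume by \S\ref{ssec:Orders} that $R$ is complete. If $A\cong\M_2(F)$, take the order $\M_2(R)$. Otherwise $A$ is a division algebra, and $\Lambda$ is Azumaya by Proposition \ref{prop:Key} and Lemma \ref{lem:Count}.

For Theorem \ref{thm:Main}, recall from Lemma \ref{lem:Taut} that $P_C:\Gamma\to A_{k(C)}^1$ has non-abelian image. The local ring at each closed point of $\wt C$ is a discrete valuation ring of residue characteristic $0$, so Theorem \ref{thm:Local} provides an Azumaya order over it. By Lemma \ref{lem:Glue}, $A_{k(C)}$ extends over $\wt C$. \qed

%%%%%%%%%%%%%%%%%%%%
\section{Integral models and Dehn surgeries}\label{sec:Integral}
%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem \ref{thm:Integral}}

A codimension one point of $\mathcal C_S$ is either a closed point of the generic fiber $\wt C$, or has residue characteristic a prime $\ell\notin S$. An Azumaya order exists by hypothesis in the first case, and by Theorem \ref{thm:Local} in the second. Now apply Lemma \ref{lem:Glue} and the injectivity of $\Br(\mathcal C_S)\to\Br(k(C))$. \qed

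\subsection{Proof of Theorem \ref{thm:Dehn}}

Suppose that the completion of $A_\rho$ at a place over $\ell$ is a division algebra. Its residue ring $E$ is a finite division ring, and so is commutative. By Proposition \ref{prop:Key}, $(\star_\ell)$ fails. This proves the first assertion.

For the second, factor $\Delta_K(t^2)=\pm f_1\cdots f_s$ into irreducibles in $\Z[t]$. These are non-constant, since $\Delta_K(1)=\pm1$. Put $f_i^*(t)=t^{\deg f_i}f_i(t^{-1})$ and form the product of resultants
\[
\delta_K=\prod_{i=1}^s\Res(f_i,f_i^*)\in\Z .
\]
If $\delta_K=0$, then some $f_i$ has a pair of roots $w,w^{-1}\in\overline\Q$. They are distinct because $\Delta_K(1)\neq0$. The automorphism of $\Q(w)$ exchanging them fixes $w+w^{-1}$, so $(\star_0)$ fails. Thus $(\star_0)$ implies that $\delta_K\neq0$.

Now suppose that $(\star_\ell)$ fails at $w\in\overline\F_\ell$ for a prime $\ell$, and choose $i$ with $f_i(w)=0$. The minimal polynomial of $w$ over $\F_\ell(w+w^{-1})$ is $(t-w)(t-w^{-1})$, so $f_i(w^{-1})=0$ as well. Hence $f_i$ and $f_i^*$ have a common root modulo $\ell$, and $\ell$ divides $\delta_K$. \qed

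\begin{ex}
For the figure-eight knot,
\[
\Delta_K(t^2)=t^4-3t^2+1=(t^2-t-1)(t^2+t-1),
\]
and both resultants equal $-4$. So whenever $\rho$ is irreducible and $k_\rho$ is a number field, $A_\rho$ splits at all finite places of odd residue characteristic. This recovers \cite[Thm.\ 1.7(3)]{CRS}.
\end{ex}

%%%%%%%%%%%%%%%%%%%%
\section{Ramification of specializations}\label{sec:Special}
%%%%%%%%%%%%%%%%%%%%

In this section $\Gamma$ is any finitely generated group, and $C$ is a curve as in \S\ref{ssec:Taut}.

\begin{thm}[{\cite[Thm.\ 1.1]{CRS}}]\label{thm:Special}{\ }
\begin{enumerate}
\item The algebra $A_{k(C)}$ is a quaternion algebra. If $z\in C^\sharp$ is a closed point with image $x\in C$, then $k(x)$ is generated by $k$ and $k_{\rho_z}$. It is contained in $k(z)$, with equality when $x$ is smooth.
\item If $A_{k(C)}$ extends over $\wt C$, then it determines the class of the extension in $\Br(\wt C)$. Moreover, there is a finite set $S$ of places of $\Q$ such that, for every irreducible $z$, the algebra $A_z$ ramifies only over $S$.
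\item If $A_{k(C)}$ does not extend over $\wt C$, then infinitely many primes $\ell$ have the following property. For infinitely many irreducible $z$ lying over smooth points of $C$, the algebra $A_z$ ramifies at a place over $\ell$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are standard, and we argue as in \cite{CRS}. For (3), we carry out on the curve the local computation behind Harari's theorem \cite[Thm.\ 2.1.1]{Harari}. Giving the local coordinate an algebraic value produces algebraic points directly.

\begin{proof}
Part (1) follows from Lemma \ref{lem:Taut} and the fact that the $I_\gamma$ generate the coordinate ring of $C$ over $k$. For the other parts, note that when $z$ is irreducible, \emph{every} Azumaya $\cO_z$-order in $A_{k(C)}$ has fiber $A_z$. Indeed, Lemma \ref{lem:Taut} gives one such order, and any two have the same Brauer class by \S\ref{ssec:Gluing}.

The uniqueness in (2) also comes from \S\ref{ssec:Gluing}. For some integer $q\geq1$, the curve $\wt C$ and its Azumaya algebra spread out to a projective scheme over $O_k[1/q]$ with an Azumaya algebra on it. Let $v$ be a finite place of $k(z)$ not dividing $q$. By projectivity, $z$ extends to a point with values in the ring of integers of $k(z)_v$. That ring has trivial Brauer group, so $A_z$ splits at $v$. We may thus take $S$ to consist of $\infty$ and the primes dividing $q$.

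In (3), Lemma \ref{lem:Glue} gives a closed point $P\in\wt C$ at which there is no Azumaya order. Put $L=k(P)$ and write $A_{k(C)}=(a,b)$. Removing squares and using $(a,b)\cong(b,a)\cong(-ab,b)$, we may assume that $\ord_P(a)=0$ and $\ord_P(b)\in\{0,1\}$. By \S\ref{ssec:Orders}, $b$ is not a unit at $P$ and the completed algebra is not split. Hence $\ord_P(b)=1$, and by Hensel's lemma $a(P)$ is not a square in $L$.

By the Chebotarev density theorem, $L$ has infinitely many places $v$ of odd residue characteristic at which $a(P)$ is a unit with non-square residue. Fix one, lying over $\ell$, and choose a uniformizer $\varpi\in L$ at $v$. By the inverse function theorem, $b$ is an analytic coordinate on $\wt C(L_v)$ near $P$. So for large odd $e$ there are points $z_e\in\wt C(L_v)$ with
\[
b(z_e)=\varpi^e,\qquad z_e\to P\ \text{ as }e\to\infty .
\]
Since $b$ is non-constant and $\varpi$ is algebraic, each $z_e$ is a closed point of $\wt C$ together with an embedding $k(z_e)\subset L_v$. A given closed point occurs for only finitely many $e$.

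For large $e$, therefore, $z_e$ is an irreducible point over a smooth point of $C$, and $a,b$ are units in its local ring. Thus $A_{z_e}=(a(z_e),b(z_e))$. By continuity, $a(z_e)$ is a $v$-adic unit with non-square residue for large $e$, while $b(z_e)$ has odd valuation. Hence $A_{z_e}$ is not split by $L_v$, and it ramifies at the place of $k(z_e)$ induced by $v$.
\end{proof}

\end{document}
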